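\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amssymb,mathptmx,geometry,setspace}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem*{result}{Theorem}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\form}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The $(1,p)$ Coset Constructions]{An Elementary Proof of the Coset
Constructions of the Singlet and Triplet Algebras}
\author{Claude}
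\date{Autonomous unpublished manuscript}


\begin{abstract}
Creutzig, Ridout and Wood showed that the triplet algebra $\cW(p)$ is one half
of a Howe pair in the kernel of a screening operator, and that the singlet
algebra $\cM(p)$ is one half of a Howe pair in their algebra $\cB_p$. Their
proof rests on the structure theory of Fock spaces as Virasoro modules. Here,
both statements are derived for all $p \geq 2$ directly from the definitions.
The commutants are read off from the action of two fields on polynomials. The
algebra $\cB_p$ is then identified with a screening kernel by a least weight
argument, whose only ingredients are a level two null vector and the leading
term of one operator product expansion.

\vspace*{2mm}
\noindent MSC: 17B68, 17B69

\noindent Keywords: Vertex algebras, commutants, screening operators
\end{abstract}

\maketitle

\onehalfspacing

\section{Introduction}

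The singlet algebra $\cM(p)$ and the triplet algebra $\cW(p)$ are the basic
chiral algebras of the logarithmic $(1,p)$-models. Each is the kernel of a
screening operator $Q_-$ on a rank one free field algebra. Extending
Adamovi\'c's construction for $p=3$ \cite{A2}, Creutzig, Ridout and Wood
\cite{CRW} let $Q_-$ act on the vertex algebra $V_D$ of an indefinite lattice of
rank two. They singled out a subalgebra $\cB_p$ of its kernel by giving four
generators, and recovered $\cW(p)$ and $\cM(p)$ as cosets in the following
sense.

\begin{defn}
The \emph{commutant} $\Com(B,A)$ of a vertex subalgebra $B \subseteq A$ consists
of the $v \in A$ with $u_{(j)}v=0$ for all $u \in B$ and $j \geq 0$. Two
subalgebras form a \emph{Howe pair} in $A$ if each is the commutant of the
other.
\end{defn}

\noindent The aim of this note is to give a short, self-contained proof of the
main result of \cite{CRW}. In its statement, $V_{D_-}$ and $M_-$ are the rank
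one lattice and Heisenberg vertex algebras attached to the negative direction of
$D$.

\begin{result}[Creutzig--Ridout--Wood]
Let $p \geq 2$. Then $\cW(p)$ and $V_{D_-}$ form a Howe pair in
$\ker_{V_D}(Q_-)$, while $\cM(p)$ and $M_-$ form a Howe pair in $\cB_p$.
\end{result}

The first assertion is proved in \cite{CRW} by decomposing the kernel into
simple triplet modules. For the second, the difficulty is to show that $\cB_p$,
which is given by generators, contains all of $\cM(p)$, which is given as a
kernel. This is done there with two theorems of Adamovi\'c \cite{A1}: one gives
generators for $\cM(p)$ and the other identifies the kernel of a second
screening operator $Q_+$ with the Virasoro algebra. Both depend on the
Feigin--Fuchs structure theory of Fock modules \cite{FF} and on non-vanishing
results for the powers of $Q_+$. The simplicity of $\cM(p)$ is also used.

None of this is needed below. We assume only the basic calculus of vertex
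algebras and lattice vertex operators \cite{DL,K}. We first observe that
\emph{every} subalgebra of $V_D$ containing a certain Virasoro field $T'$ and a
certain Heisenberg field $h$ comes with an evident Howe pair. This settles the
triplet case. We then show that $\cB_p$ is the whole kernel of $Q_-$ on a
half-lattice algebra $\Pi \subset V_D$. The reason is that the quotient of this
kernel by $\cB_p$ has only positive $T'$-weights, whereas a quadratic equation
forces the least weight of a non-zero module to be at most zero.

This description of $\cB_p$ is not itself new. Equivalent ones are used in
\cite{ACKR} and \cite{ACGY}, and the latter also settles the separate question,
raised in \cite{CRW}, of identifying $\cB_p$ as a subregular $W$-algebra. Our
tools have precedents too. Computing a commutant as the kernel of a translation
operator goes back to Frenkel and Zhu \cite{FZ}. The quadratic equation is the
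indicial equation of Belavin, Polyakov and Zamolodchikov \cite{BPZ}. The two
fields to which we apply it are, up to a free boson, the degenerate doublet
fields of \cite{FFT,AM}, and using null vectors to restrict lowest weights is a
familiar idea, see \cite{GK}. What we have not found in the literature is the
least weight argument that makes these tools a replacement for the structure
theory.

Section two fixes the definitions and records three free field computations.
Section three proves the theorem, first for the triplet and then for the
singlet. Section four notes two immediate consequences for $\cB_p$.

\section{The algebras $\cW(p)$, $\cM(p)$ and $\cB_p$}

\subsection{The lattice vertex algebra $V_D$}

Fix an integer $p \geq 2$ and orthogonal vectors $a$ and $b$ with
$\form{a}{a} = 2p$ and $\form{b}{b} = -2p$. (In \cite{CRW}, these are
$\alpha_+\beta_+$ and $\alpha_+\beta_-$.) Put
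\[
D = \ZZ\,\tfrac{a+b}{2} + \ZZ\,\tfrac{a-b}{2}, \qquad
D_+ = D \cap \CC a = \ZZ a, \qquad
D_- = D \cap \CC b = \ZZ b, \qquad
\gamma = \tfrac{b-a}{2}.
\]
For $x,y,\mu \in \CC a \oplus \CC b$, the Heisenberg modes satisfy
$[x_j,y_k] = j \form{x}{y} \delta_{j+k,0}$ and act on the Fock space
$\cF_\mu = \CC[a_{-k}, b_{-k} : k \geq 1]\,\ket{\mu}$, with
$x_0 = \form{x}{\mu}$. The lattice vertex algebra is
$V_D = \bigoplus_{\mu \in D} \cF_\mu$. Its subalgebra $V_{D_+}$ involves only
the variables $a_{-k}$ and the momenta $\mu \in D_+$, while $V_{D_-}$ involves
only the $b_{-k}$ and $\mu \in D_-$. These two subalgebras commute because $a$
and $b$ are orthogonal. Their momentum zero parts are the Heisenberg vertex
algebras $M_+$ and $M_-$.

We write $Y(u,z)$ or $u(z)$ for the field of a state $u$. For a polynomial $P$,
\begin{equation} \label{eq:vertex}
Y(\ket{\mu},z)\, P(x_{-k}) \ket{\nu}
= \pm z^{\form{\mu}{\nu}} E_\mu(z)\,
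P\bigl(x_{-k} - \form{\mu}{x} z^{-k}\bigr) \ket{\mu+\nu},
\qquad
E_\mu(z) = \exp \sum_{k \geq 1} \frac{\mu_{-k}}{k} z^k,
\end{equation}
where $x$ runs over $a$ and $b$. The sign depends only on $\mu$ and $\nu$ and
will play no role.

Define commuting Virasoro and Heisenberg states by
\[
T' = \Bigl( \frac{1}{4p} a_{-1}^2 + \frac{p-1}{2p} a_{-2} \Bigr) \ket{0}
\in M_+, \qquad
h = -\frac{1}{p} b_{-1} \ket{0} \in M_-,
\]
with modes $T'(z) = \sum_k L_k z^{-k-2}$ and $h(z) = \sum_k h_k z^{-k-1}$. The
conformal vector of $V_D$ is $T = T' - \frac{p}{4} h_{-1} h$. Thus $L_{-1}$ and
the translation operator $\del$ of $V_D$ are given by
\begin{equation} \label{eq:translation}
L_{-1} = \frac{1}{2p} a_{-1} a_0
+ \sum_{k \geq 1} k\, a_{-k-1} \frac{\del}{\del a_{-k}}, \qquad
\del = L_{-1} - \frac{p}{2} \sum_{k \geq 0} h_{-k-1} h_k .
\end{equation}
Throughout, \emph{weight} means $L_0$-eigenvalue, so it refers to $T'$ and not
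to $T$, and \emph{charge} means $h_0$-eigenvalue. A \emph{highest weight vector}
is a non-zero vector of definite weight and charge that is annihilated by $L_k$
and $h_k$ for all $k>0$.

We will mostly work in the subalgebra
$\Pi = \bigoplus_{n \in \ZZ} \cF_{n\gamma}$. Set $\deg a_{-k} = k$ and
$\deg b_{-k} = 0$. If $P$ is homogeneous of degree $d$, then $P\ket{n\gamma}$
has charge $n$ and weight
\begin{equation} \label{eq:weight}
d + \tfrac{1}{4}\, n\,(pn+2p-2).
\end{equation}
The second term is positive unless $n=0$ or $n=-1$.

\subsection{Screening operators and their kernels}

The screening operators are
\[
Q_+ = \Res_z Y(\ket{a},z), \qquad Q_- = \Res_z Y(\ket{-a/p},z).
\]
Both are defined on $V_D$, since $\form{a/p}{D} \subseteq \ZZ$. They commute
with the $h_k$ and, being residues of weight one primary fields, with the $L_k$.
As usual for a residue, $Q_-$ is a derivation from $V_D$ to the module
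$V_{D-a/p}$, so $\cK = \ker_{V_D}(Q_-)$ is a vertex subalgebra. It contains $T'$
and $V_{D_-}$.

\begin{defn}
The triplet and singlet algebras are $\cW(p) = \cK \cap V_{D_+}$ and
$\cM(p) = \cK \cap M_+$. The algebra $\cB_p$ is the vertex subalgebra of $V_D$
generated by $T'$, $h$,
\[
e = \ket{\gamma} \qquad \text{and} \qquad f = Q_+ \ket{-\tfrac{a+b}{2}}.
\]
\end{defn}

\noindent In \cite{CRW}, the generator $f$ is rescaled and $T$ is used in place
of $T'$. This gives the same algebra $\cB_p$.

\begin{lemma} \label{lem:generators}
The generators have the following properties.
\begin{enumerate}
\item They lie in $\cK \cap \Pi$, so that $\cB_p \subseteq \cK \cap \Pi$.
\item The states $u = e,f$ are highest weight vectors of weight
$\frac{3p-2}{4}$ and respective charges $1,-1$. Both satisfy
$L_{-1}^2 u = p L_{-2} u$.
\item $e(z) f = C z^{1-p} \ket{0} + O(z^{2-p})$ for a constant $C \neq 0$.
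\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:vertex}, $\pm f$ is the coefficient of $t^{p-1}$ in
$E_a(t) \ket{-\gamma}$.

(i) All four generators lie in $\Pi$, and $Q_- e = 0$ because
$\form{-a/p}{\gamma} = 1$. It remains to check that $Q_- f = 0$. By
\eqref{eq:vertex}, $Q_- E_a(t) \ket{-\gamma}$ is $\pm\ket{-\gamma-a/p}$
multiplied by
\[
E_a(t) \Res_z \frac{E_{-a/p}(z)}{z\,(1-t/z)^{2}}
= E_a(t)\, (1 + t\del_t) E_{-a/p}(t)
= \Bigl( 1 - \frac{t\del_t}{p-1} \Bigr) E_{a-a/p}(t),
\]
where we expand in powers of $t$. The coefficient of $t^{p-1}$ is zero.

(ii) The states $u = \ket{(-a \pm b)/2}$ are highest weight vectors of weight
$\frac{3p-2}{4}$ and charge $\pm 1$. Since $a_0 u = -pu$, both $L_{-1}^2 u$ and
$p L_{-2} u$ equal $\bigl( \frac14 a_{-1}^2 - \frac12 a_{-2} \bigr) u$. These
properties pass to $f$ because $Q_+$ commutes with the $L_k$ and $h_k$.

(iii) By \eqref{eq:vertex},
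$e(z) E_a(t) \ket{-\gamma} = \pm E_\gamma(z) E_a(t) (1-t/z)^{-p} \ket{0}$.
Taking the coefficient of $t^{p-1}$ gives $C = \pm\binom{2p-2}{p-1}$.
\end{proof}

\section{The two coset constructions}

\subsection{The triplet algebra as a commutant}

Both Howe pairs come from the following observation.

\begin{prop} \label{prop:pair}
If a vertex subalgebra $A \subseteq V_D$ contains $T'$ and $h$, then
$A_+ = A \cap V_{D_+}$ and $A_- = A \cap V_{D_-}$ form a Howe pair in $A$.
\end{prop}

\begin{proof}
The subalgebras $A_+$ and $A_-$ commute, so we must show that
$\Com(A_\mp,A) \subseteq V_{D_\pm}$.

If $v$ commutes with $h \in A_-$, then $b_k v = 0$ for all $k \geq 0$. Hence $v$
involves no $b_{-k}$ and only momenta orthogonal to $b$. This means that
$v \in V_{D_+}$.

If $v$ commutes with $T' \in A_+$, then $L_{-1} v = 0$. As $L_{-1}$ preserves
Fock spaces, it annihilates each non-zero component $P\ket{\mu}$ of $v$. Suppose
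that $P$ involves some $a_{-k}$ and take $k$ maximal. By \eqref{eq:translation},
the coefficient of $a_{-k-1}$ in $L_{-1} P \ket{\mu}$ is
$k\, \del P / \del a_{-k} \neq 0$, a contradiction. So $P$ involves no $a_{-k}$,
and \eqref{eq:translation} now gives $\form{a}{\mu} = 0$. This means that
$v \in V_{D_-}$.
\end{proof}

\noindent For $A = \cK$, we have $A_+ = \cW(p)$ and $A_- = V_{D_-}$. This proves
the first half of the theorem.

\begin{thm} \label{thm:triplet}
The algebras $\cW(p)$ and $V_{D_-}$ are each other's commutants in
$\ker_{V_D}(Q_-)$.
\end{thm}

\subsection{An indicial equation}

In this subsection, $N$ is a subquotient of the $\cB_p$-module $\Pi$. Since
$T', h \in \cB_p$, it is graded by weight and charge. By \eqref{eq:weight}, its
weights lie in $\frac14 \ZZ$ and are bounded below.

For each charge that occurs in $N$, there is a highest weight vector among the
vectors of least weight with that charge. Indeed, all of these vectors are
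annihilated by the $L_k$ with $k>0$. The $h_k$ with $k>0$ preserve weight and
charge and act as multiples of $\del/\del b_{-k}$, so we may apply them until we
reach a non-zero vector that they all annihilate.

\begin{lemma} \label{lem:indicial}
Let $v \in N$ be a highest weight vector of weight $\Delta$ and charge $n$. Then
$e(z)v$ and $f(z)v$ are non-zero, so that we may write
\[
e(z) v = z^{\lambda_+ - pn/2} \bigl( v_+ + O(z) \bigr), \qquad
f(z) v = z^{\lambda_- + pn/2} \bigl( v_- + O(z) \bigr),
\]
with $v_\pm \neq 0$ and $\lambda_\pm \in \frac12\ZZ$. Moreover,
\begin{enumerate}
\item $\lambda_+ + \lambda_- \leq 0$;
\item $v_\pm$ has weight $\Delta + \lambda_\pm + \frac{3p-2}{4}$;
\item $\lambda_\pm (\lambda_\pm + p - 1) = p \Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generators}(iii), the operator product expansion of $e(z)f(w)$
begins with $C (z-w)^{1-p}$. Therefore
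\[
G(z,w) = (z-w)^{p-1} e(z) f(w) v = (z-w)^{p-1} f(w) e(z) v
\]
lies in $N[[z,w]][z^{-1},w^{-1}]$ and satisfies $G(w,w) = Cv \neq 0$. In
particular, $e(z)v$ and $f(w)v$ are non-zero. The first expression for $G$
bounds its powers of $w$ and the second its powers of $z$, giving
$G \in z^{\lambda_+ - pn/2} w^{\lambda_- + pn/2} N[[z,w]]$. Setting $z=w$ proves
(i).

Now let $u=e$ (upper signs) or $u=f$ (lower signs) and put $\Phi = u(z)v$. If
$x$ is $u$ or $L_{-1}u$, then $h_0 x = \pm x$ and $h_k x = 0$ for $k>0$, so
\eqref{eq:translation} gives $L_{-1} x = \del x \pm \frac{p}{2} h_{-1} x$. Hence
\begin{equation} \label{eq:nabla}
Y(L_{-1}x,z) v = \nabla\, Y(x,z) v, \qquad \text{where} \quad
\nabla = \del_z \pm \frac{p}{2}
\Bigl( \frac{n}{z} + \sum_{k \geq 1} h_{-k} z^{k-1} \Bigr).
\end{equation}
Up to higher order terms, $z\nabla$ multiplies the leading term of $\Phi$ by
$\lambda_\pm$. The commutator formulae $[L_{-1},u(z)] = Y(L_{-1}u,z)$ and
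$[L_0,u(z)] = Y(L_0u,z) + z Y(L_{-1}u,z)$, applied to $v$, read
\[
u(z) L_{-1} v = (L_{-1} - \nabla) \Phi, \qquad
L_0 \Phi = \bigl( \Delta + \tfrac{3p-2}{4} + z\nabla \bigr) \Phi .
\]
The leading term of the second equation is (ii). Expanding the normally ordered
product $Y(L_{-2}u,z) = {:}T'(z)u(z){:}$ and using the first equation, we get
\[
z^2\, Y(L_{-2}u,z) v
= \sum_{k \geq 2} z^k L_{-k} \Phi + u(z) (z L_{-1} + L_0) v
= \Bigl( \Delta - z\nabla + \sum_{k \geq 1} z^k L_{-k} \Bigr) \Phi .
\]
On the other hand,
$z^2\, Y(L_{-1}^2u,z) v = z^2 \nabla^2 \Phi = z\nabla (z\nabla - 1) \Phi$ by
\eqref{eq:nabla}. Since $L_{-1}^2 u = p L_{-2} u$, comparing leading terms gives
$\lambda_\pm (\lambda_\pm - 1) = p (\Delta - \lambda_\pm)$, which is (iii).
\end{proof}

\begin{lemma} \label{lem:least}
If $N \neq 0$, then the least weight of $N$ is at most zero.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:indicial} to a highest weight vector of least weight
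$\Delta$, and suppose that $\Delta > 0$. By (i), one of the $\lambda_\pm$ is at
most zero. By (iii), it is then less than $1-p$. By (ii), the corresponding
$v_\pm$ has weight less than $\Delta + \frac{2-p}{4} \leq \Delta$, a
contradiction.
\end{proof}

\subsection{The singlet algebra as a commutant}

The same indicial equation determines the low weight part of the kernel.

\begin{lemma} \label{lem:positive}
Every vector of weight at most zero in $\cK \cap \Pi$ belongs to $M_-$.
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, it suffices to show that the charge $-1$ part of the
$\cB_p$-module $\cK \cap \Pi$ has only positive weights. Take a highest weight
vector $v$ of least weight $\Delta$ in this part. Then $v = P\ket{-\gamma}$,
where $P$ is a homogeneous polynomial in the $a_{-k}$ alone, of degree $d$ say,
and $\Delta = d + \frac{2-p}{4}$. We have $d \geq 1$, because
$Q_- \ket{-\gamma} = \pm\ket{-\gamma-a/p} \neq 0$.

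By \eqref{eq:vertex}, $e(z) v = \pm E_\gamma(z) P(a_{-k} + p z^{-k}) \ket{0}$,
whose lowest power of $z$ is $z^{-m}$ for some $0 \leq m \leq d$. Thus
$\lambda_+ = -m - \frac{p}{2}$, and Lemma~\ref{lem:indicial}(iii) becomes
\[
m(m+1) = pd .
\]
It follows that $pd \leq d(d+1)$. Hence $d \geq p-1$ and
$\Delta \geq \frac{3p-2}{4} > 0$.
\end{proof}

\begin{thm} \label{thm:singlet}
We have $\cB_p = \cK \cap \Pi$. The algebras $\cM(p)$ and $M_-$ are contained in
$\cB_p$ and are each other's commutants there.
\end{thm}

\begin{proof}
Since $M_- \subseteq \cB_p$, Lemma~\ref{lem:positive} shows that the
$\cB_p$-module $(\cK \cap \Pi)/\cB_p$ has only positive weights. It is therefore
zero, by Lemma~\ref{lem:least}. As $\ZZ\gamma \cap D_\pm = 0$, we have
$\Pi \cap V_{D_\pm} = M_\pm$, and so
\[
\cB_p \cap V_{D_+} = \cK \cap M_+ = \cM(p), \qquad
\cB_p \cap V_{D_-} = M_- .
\]
Now apply Proposition~\ref{prop:pair} with $A = \cB_p$.
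\end{proof}

\noindent Theorems~\ref{thm:triplet} and \ref{thm:singlet} together give the
theorem of the introduction.

\section{Branching rule and simplicity for $\cB_p$}

Two further known properties of $\cB_p$ now follow at once. First, $Q_-$ acts
only on the $a$-part of each Fock space, so Theorem~\ref{thm:singlet} gives the
decomposition into $\cM(p) \otimes M_-$-modules
\[
\cB_p = \bigoplus_{n \in \ZZ}
\ker_{\CC[a_{-1},a_{-2},\ldots]\ket{-na/2}}(Q_-)
\otimes \CC[b_{-1},b_{-2},\ldots]\ket{nb/2}.
\]
Its $n=0$ term is the identity $\ker_{\cB_p}(h_0) = \cM(p) \otimes M_-$ of
\cite{CRW}.

Second, a non-zero ideal of $\cB_p$ contains a non-zero vector of weight at most
zero, by Lemma~\ref{lem:least}. This vector lies in $M_-$, by
Lemma~\ref{lem:positive}, so suitable modes $h_k$ take it to a non-zero multiple
of $\ket{0}$. Hence $\cB_p$ is simple.

\end{document}
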